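\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator*{\ord}{ord}
\DeclareMathOperator{\off}{off}

\title{Horizontal Representations of\\ Quiver Quantum Toroidal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quiver quantum toroidal algebras (QQTA) were introduced by Noshita and Watanabe, and by Galakhov, Li and Yamazaki, as $q$-deformed BPS algebras of toric Calabi-Yau threefolds. They contain a central element $C$, which is trivial on the crystal representations. Noshita and Watanabe conjectured that horizontal representations, with $C\neq1$, exist for general toric Calabi-Yau threefolds.

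In this paper, we construct horizontal representations for every consistent brane tiling with generic parameters, with or without compact 4-cycles. The level $C^2$ can be the weight $q^m$ of any nonzero homology class $m$ of the torus on which the quiver is drawn. The Drinfeld currents are finite sums of vertex operators, labeled by tableaux on skew Young diagrams. We prove all the defining relations, including the Serre relations. The examples include quantum toroidal $D(2,1;\alpha)$, local $\mathbb{P}^2$ and local $\mathbb{P}^1\times\mathbb{P}^1$.
\end{abstract}

\section{Introduction}

Infinite-dimensional algebras control the instanton sums of supersymmetric gauge theories, as the AGT correspondence \cite{AGT} shows. In five dimensions the basic algebra is quantum toroidal $\mathfrak{gl}_1$, and two kinds of its representations are needed \cite{AFS}. The vertical ones have central charge $C=1$ and a basis of partitions. The horizontal ones have $C\neq1$ and are written with free bosons \cite{FHHSY}. Their tensor products give the $q$-deformed W-algebras of toric divisors in $\CC^3$ \cite{BFM}.

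Li and Yamazaki \cite{LY} attached a quiver Yangian to every toric Calabi-Yau threefold. Its $q$-deformation, the quiver quantum toroidal algebra (QQTA), was defined in \cite{NW,GLY}. For threefolds without compact 4-cycles, Noshita and Watanabe \cite{NW} showed that QQTA is a Hopf superalgebra and derived it, at $C=1$, from its action on three-dimensional crystals. The central element $C$ itself was left as a conjecture, together with the expectation that there are horizontal representations associated with toric divisors. Crystal representations in the presence of compact 4-cycles were given in \cite{GLY}, and the Serre relations were found by Negu\c{t} \cite{Negut}.

Much less is known for $C\neq1$. There are vertex and evaluation representations for $\mathfrak{gl}_n$ \cite{Saito,FJM} and for $\mathfrak{gl}_{m|n}$ with $m\neq n$ \cite{BM}. For cyclic orbifolds of $\CC^3$, Bourgine and Jeong \cite{BJ} constructed a level one representation and a coproduct for a variant of the algebra in which the level also shifts the vertices of the quiver. For general quivers, the Cartan currents were bosonized in \cite{GLY}. Bao \cite{Bao} proposed free field realizations, in particular in the presence of compact 4-cycles, and left the compatibility with the Serre relations of \cite{Negut} as an expectation. To our knowledge, no horizontal representation obeying the Serre relations has been constructed for a general toric Calabi-Yau threefold.

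Our goal is to give such a construction for all consistent brane tilings (Theorem \ref{thm:main}). We first treat abelian orbifolds of $\CC^3$ by coloring a tensor product of Fock representations of quantum toroidal $\mathfrak{gl}_1$, which extends \cite{BJ}. We then redraw an arbitrary brane tiling so that its faces are skew Young diagrams, and fuse the orbifold currents over the boxes of each face. Fused currents and their analysis by correlation functions come from \cite{FJMM}, where they relate the algebras of $\mathfrak{gl}_n$ for different $n$. Obtaining toric quivers from orbifolds by Higgsing is also a familiar idea \cite{FHH}, and its effect on BPS algebras was studied in \cite{Bao,LR}. The new point is that, for skew Young diagrams, the fusion can always be carried out, and the Serre relations reduce to a counting argument on the tiling.

Sections \ref{sec:QQTA} and \ref{sec:VO} review the algebra and the vertex operator calculus. In section \ref{sec:hor}, we state the main result and construct the orbifold currents. In section \ref{sec:fusion}, we fuse them and prove the EF, EE, FF and Serre relations. Section \ref{sec:ex} contains examples and section \ref{sec:sum} lists open questions. The appendices contain the redrawing of the tiling and the relations involving the Cartan currents.

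\section{Review: Quiver quantum toroidal algebra}\label{sec:QQTA}

\subsection{Quiver data and deformation parameters}

A brane tiling is a bipartite graph $G$ on the torus $\mathbb{T}^2$ whose faces are discs and whose vertices have valence at least two. Its dual is the quiver $Q=(Q_0,Q_1,Q_2)$. The loops in $Q_2$ run clockwise around the black vertices of $G$ and counterclockwise around the white ones. The lift of $Q$ to the plane is the periodic quiver $\widetilde Q$. We write $|i\to j|$ for the number of arrows from $i$ to $j$, and set
\begin{equation}
\chi_{ij}=|i\to j|-|j\to i|,\qquad |i|=|i\to i|+1 \bmod 2 .
\end{equation}
The quiver is called symmetric if $\chi=0$. Compact 4-cycles give asymmetric quivers.

Orient all edges of $G$ from white to black, so that the difference of two perfect matchings is a 1-cycle. We need only the following property of $G$.

\paragraph{Corner condition:} There are a perfect matching $P$ and a class $\theta\in H^1(\mathbb{T}^2,\Z)$ such that $\theta(P'-P)>0$ for every perfect matching $P'\neq P$.

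\medskip
This says that some corner of the toric diagram carries exactly one perfect matching. For a consistent brane tiling, every corner does \cite{Gulotta,Broomhead,IU}.

Each arrow $I$ has a parameter $q_I\in\CC^\times$, and the product of the $q_I$ around each loop in $Q_2$ is 1. The product along any cycle therefore depends only on its class $m\in L=H_1(\mathbb{T}^2,\Z)$, and we denote it by $q^m$. We assume that the parameters are generic:
\begin{equation}\label{eq:generic}
q^m\neq1\qquad\text{for all } m\neq0 .
\end{equation}
The vertex constraint of \cite{NW} is not needed. We fix a coordinate function $\rho$ on the vertices of $\widetilde Q$, such that $\rho(B)=q_I\rho(A)$ for each arrow $I:A\to B$. Then $\rho(A+m)=q^m\rho(A)$.

\subsection{Generators and defining relations}

The bond factor is
\begin{equation}
\varphi^{j\Rightarrow i}(z,w)=\sigma_{ij}\frac{D_{ji}(w,z)}{D_{ij}(z,w)},\qquad
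D_{ij}(z,w)=\prod_{I\in\{j\to i\}}(q_I^{-1/2}z-q_I^{1/2}w).
\end{equation}
Here $\sigma_{ij}=\sigma_{ji}=\pm1$, and $\sigma_{ij}=(-1)^{|i\to j|}$ whenever $\chi_{ij}=0$. The other signs are arbitrary, so the choice of \cite{GLY} is included. The bond factor is homogeneous of degree $\chi_{ij}$.

The currents are $E_i(z)=\sum_kE_{i,k}z^{-k}$, $F_i(z)=\sum_kF_{i,k}z^{-k}$ and
\begin{equation}\label{eq:Kmodes}
K_i^+(z)=K_i^+z^{d_i}\exp\Big(\sum_{r>0}H_{i,r}z^{-r}\Big),\qquad
K_i^-(z)=K_i^-\exp\Big(-\sum_{r>0}H_{i,-r}z^{r}\Big).
\end{equation}
The $K_i^\pm$ are invertible, and $d_i$ is diagonalizable with integer eigenvalues. For an asymmetric quiver the factor $z^{d_i}$ is forced by the degree of the bond factor. For a symmetric quiver we require $d_i=0$ and $K_i^+K_i^-=1$, as in \cite{NW}. The defining relations \cite{NW,GLY} are
\begin{equation}\label{eq:rel}
\begin{aligned}
K_i^\pm(z)K_j^\pm(w)&=C^{\pm\chi_{ij}}K_j^\pm(w)K_i^\pm(z),\\
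K_i^-(z)K_j^+(w)&=\frac{\varphi^{j\Rightarrow i}(z,Cw)}{\varphi^{j\Rightarrow i}(Cz,w)}K_j^+(w)K_i^-(z),\\
K_i^\pm(C^{\frac{1\mp1}{2}}z)E_j(w)&=\varphi^{j\Rightarrow i}(z,w)E_j(w)K_i^\pm(C^{\frac{1\mp1}{2}}z),\\
K_i^\pm(C^{\frac{1\pm1}{2}}z)F_j(w)&=\varphi^{j\Rightarrow i}(z,w)^{-1}F_j(w)K_i^\pm(C^{\frac{1\pm1}{2}}z),\\
[E_i(z),F_j(w)]&=\delta_{ij}\big(\delta(Cw/z)K_i^+(z)-\delta(Cz/w)K_i^-(w)\big),\\
D_{ij}(z,w)E_i(z)E_j(w)&=(-1)^{|i||j|}\sigma_{ij}D_{ji}(w,z)E_j(w)E_i(z),\\
D_{ji}(w,z)F_i(z)F_j(w)&=(-1)^{|i||j|}\sigma_{ij}D_{ij}(z,w)F_j(w)F_i(z).
\end{aligned}
\end{equation}
The bracket is the supercommutator and $\delta(z)=\sum_{k\in\Z}z^k$. Rational factors are expanded for large argument of $K^+$ and small argument of $K^-$.

We call a representation \emph{horizontal} if $C$ is a scalar different from 1 and each vector is annihilated by $E_{i,k},F_{i,k},H_{i,k}$ for large $k$.

\subsection{Serre relations}

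Let $i_1\to\dots\to i_k\to i_1$ be a loop in $Q_2$, with arrows $I_a:i_a\to i_{a+1}$. The Serre relations are the wheel conditions
\begin{equation}\label{eq:Serre}
\left.
\begin{aligned}
\prod_{a<b}D_{i_ai_b}(z_a,z_b)\;E_{i_1}(z_1)\cdots E_{i_k}(z_k)&=0\\
\prod_{a<b}D_{i_bi_a}(z_b,z_a)\;F_{i_1}(z_1)\cdots F_{i_k}(z_k)&=0
\end{aligned}\right\}\quad\text{at } z_{a+1}=q_{I_a}z_a .
\end{equation}
By \eqref{eq:rel}, these products do not depend on the order of the currents, up to sign. The specialization therefore makes sense in a horizontal representation. There \eqref{eq:Serre} is the form taken by the relations of \cite{Negut}, which are the same products multiplied by delta functions. For generic parameters and shrubby quivers, which include those with a non-degenerate R-charge, Negu\c{t} proves that these relations generate the kernel of the map from each half of QQTA to the shuffle algebra. We will not use that theorem.

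\section{Review: Vertex operators}\label{sec:VO}

Let $\alpha,\beta$ run over two finite sets. Suppose that each $f_{\alpha\beta}(z,w)$ is a nonzero constant times a product of integer powers of factors $z-\lambda w$, $\lambda\in\CC^\times$. Expand it as $c_{\alpha\beta}z^{d_{\alpha\beta}}\exp\big(\sum_{r>0}b_{\alpha\beta,r}(w/z)^r\big)$. On the Fock space $\CC[p_{\beta,r}]_{r>0}\otimes\CC[e^{\pm\beta}]$, define
\begin{equation}
X^-_\beta(z)=e^{\beta}\exp\Big(\sum_{r}p_{\beta,r}z^r\Big),\qquad
X^+_\alpha(z)=\prod_\beta(c_{\alpha\beta}z^{d_{\alpha\beta}})^{n_\beta}\exp\Big(\sum_{\beta,r}b_{\alpha\beta,r}z^{-r}\frac{\partial}{\partial p_{\beta,r}}\Big),
\end{equation}
where $n_\beta$ is the degree in $e^\beta$. Operators of the same sign commute, and
\begin{equation}
X^+_\alpha(z)X^-_\beta(w)=f_{\alpha\beta}(z,w)X^-_\beta(w)X^+_\alpha(z).
\end{equation}

A \emph{vertex operator} $V(z)$ is a monomial in $z$ times a product of operators $X^\pm(\lambda z)$ and their inverses, in normal order ($X^-$ on the left). We have $V(z)W(w)=\langle V(z)W(w)\rangle\no{V(z)W(w)}$. The contraction $\langle VW\rangle$ and the \emph{exchange factor} $S(V,W)=\langle VW\rangle/\langle WV\rangle$ are multiplicative in $V$ and in $W$. A \emph{current} is a finite sum of vertex operators. Two currents have exchange factor $S$ if all pairs of their terms do.

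Matrix elements of a product of currents $J_1(z_1)\cdots J_n(z_n)$ are rational functions. Their poles in $(\CC^\times)^n$ lie on hyperplanes $z_a=\lambda z_b$. Poles, zeros and residues of such products always refer to these functions. We use two standard rules.

\begin{itemize}
\item[(R1)] An identity between matrix elements without poles holds as an identity of formal series. If $J_1,J_2$ have exchange factor $\pm1$ and their product has only simple poles, then
\[
J_1(z)J_2(w)\mp J_2(w)J_1(z)=\sum_\lambda z^{-1}\delta(\lambda w/z)\Res_{z=\lambda w}J_1(z)J_2(w).
\]
\item[(R2)] Suppose that any two of the $J_a$ have an exchange factor. Along $z_a=\lambda z_b$ with $a<b$, the order of the whole product is at least that of $J_a(z_a)J_b(z_b)$. At a simple pole, the residue is found by moving these two currents together and taking the residue of their product.
\end{itemize}

To see (R2), note that the exchange factors used in the move are regular and nonzero at a generic point of the hyperplane. Once the two currents are adjacent, we take $|z_a|,|z_b|$ far from the other radii and insert the Laurent expansion of $J_a(z_a)J_b(z_b)$ in $z_a-\lambda z_b$.

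\section{Horizontal representations}\label{sec:hor}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $G$ be a brane tiling satisfying the corner condition, for instance any consistent one, and assume \eqref{eq:generic}. Let $m\in H_1(\mathbb{T}^2,\Z)$ be nonzero, and let $C$ be either solution of
\begin{equation}
C^2=q^m .
\end{equation}
Then the relations \eqref{eq:rel} and \eqref{eq:Serre} have a nonzero horizontal representation on a Fock space of finitely many free bosons. The currents $E_i(z),F_i(z)$ are finite sums of vertex operators, given by \eqref{eq:fuse} and \eqref{eq:final}. Each $K_i^\pm(z)$ is a single vertex operator.
\end{theorem}

Since $q^m$ takes infinitely many values, the relations of QQTA, Serre relations included, imply no polynomial equation for $C$. The central extension conjectured in \cite{NW} is thus nontrivial for every such tiling. Geometrically, a closed path of class $m$ in $Q$ defines a monomial function of weight $q^m$ on the threefold. The levels in the theorem are therefore those attached to principal toric divisors.

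\subsection{Abelian orbifolds}\label{sec:orb}

Let $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(-1,-1)$. The \emph{triangular quiver} has vertices $u\in\Z^2$ and arrows $u\to u+e_a$. Let $L\subset\Z^2$ be a sublattice of finite index with
\begin{equation}\label{eq:fine}
e_1,e_2,e_3\notin L .
\end{equation}
The quotient by $L$ is the quiver of an abelian orbifold of $\CC^3$. Its vertices form the group $\Gamma=\Z^2/L$ of \emph{colors}. Extend the character $q^m$ from $L$ to $\Z^2$ and put $q_a=q^{e_a}$, so that $q_1q_2q_3=1$.

We combine a color and a spectral parameter into an element $x=(\gamma,z)$ of the group $\Gamma\times\CC^\times$, and write $z$ for $(0,z)$. Put $g^u=(u\bmod L,\,q^u)$ and $g_a=g^{e_a}$. By \eqref{eq:generic}, the map $u\mapsto g^u$ is injective. For $x=(\gamma,z)$ and $y=(\gamma',w)$, define
\begin{equation}
[x,y]=\begin{cases}z-w&(\gamma=\gamma'),\\ 1&(\gamma\neq\gamma').\end{cases}
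\end{equation}
The symbol $\doteq$ means equality up to a nonzero factor independent of the spectral parameters. For example, $[g^ux,g^uy]\doteq[x,y]\doteq[y,x]$.

Choose a word $a_1,\dots,a_N\in\{1,2,3\}$ with
\begin{equation}
e_{a_1}+\dots+e_{a_N}=m\in L\setminus\{0\}.
\end{equation}
Such a word exists for every $m$. Define
\begin{equation}
f_s(x,y)=\frac{[x,y]\,[y,g_{a_s}x]}{\prod_{b\neq a_s}[x,g_by]},\qquad
\phi(x,y)=\frac{[x,y]}{[y,x]}\prod_{b=1}^3\frac{[y,g_bx]}{[x,g_by]} .
\end{equation}
From the definitions and $g_1g_2g_3=1$, we get
\begin{equation}\label{eq:crossing}
\frac{f_s(x,y)}{f_s(y,x)}=\phi(x,y),\qquad f_s(g_{a_s}^{-1}x,y)\doteq f_s(y,x).
\end{equation}

By section \ref{sec:VO}, there are operators $\Lambda_0(x)=X_0^+(x)$ and $\Lambda_s(x)=X_s^-(x)X_s^+(x)$, $1\le s\le N$, on a Fock space of $N|\Gamma|$ bosons, with
\begin{equation}\label{eq:LL}
\langle\Lambda_s(x)\Lambda_t(y)\rangle=\begin{cases}\phi(x,y)&(s<t),\\ f_s(x,y)&(s=t),\\ 1&(s>t),\end{cases}\qquad 0\le s\le N,\quad 1\le t\le N .
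\end{equation}
In all three cases the exchange factor is $\phi(x,y)$. Put $x_0=x$ and $x_s=g_{a_s}^{-1}x_{s-1}$, and define
\begin{equation}\label{eq:Y}
\begin{aligned}
Y_s(x)&=\no{\Lambda_0(x)\prod_{r=1}^s\Lambda_r(x_r)\Lambda_r(x_{r-1})^{-1}},\\
\Lambda_s^*(x)&=\no{Y_{s-1}(x)\Lambda_s(x_{s-1})^{-1}}=\no{Y_s(x)\Lambda_s(x_s)^{-1}} .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:contr}
Let $1\le s,t\le N$. Then $\langle Y_N(x)\Lambda_t(y)\rangle\doteq1$, and
\begin{align}
\langle\Lambda_s^*(x)\Lambda_t(y)\rangle=\langle\Lambda_t(y)\Lambda_s^*(x)\rangle&\;\begin{cases}=f_s(y,x_{s-1})^{-1}&(s=t),\\ \doteq1&(s\neq t),\end{cases}\label{eq:LsL}\\
\langle\Lambda_s^*(x)\Lambda_t^*(y)\rangle&\doteq\begin{cases}\phi(y,x)&(s<t),\\ f_s(y,x)&(s=t),\\ 1&(s>t).\end{cases}\label{eq:LsLs}
\end{align}
The exchange factor of $\Lambda_s^*(x)$ and $\Lambda_t^*(y)$ is exactly $\phi(x,y)^{-1}$.
\end{lemma}

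\begin{proof}
The product $S(Y_s(x),\Lambda_t(y))$ telescopes to $\phi(x_s,y)$, so $S(\Lambda_s^*,\Lambda_t)=1$. For $t>s$, the contraction $\langle Y_s(x)\Lambda_t(y)\rangle$ also telescopes to $\phi(x_s,y)$. For $t\le s$ it equals
\[
\phi(x_{t-1},y)\,\frac{f_t(x_t,y)}{f_t(x_{t-1},y)}\doteq1
\]
by \eqref{eq:crossing}. This gives the statement on $Y_N$. Dividing $\langle Y_{s-1}(x)\Lambda_t(y)\rangle$ by $\langle\Lambda_s(x_{s-1})\Lambda_t(y)\rangle$ gives \eqref{eq:LsL}.

By \eqref{eq:LsL}, only the factors $\Lambda_s$ in $\Lambda_t^*(y)$ have a nonconstant contraction with $\Lambda_s^*(x)$ standing on their left. There are none for $t<s$. For $t\geq s$, the factor $\Lambda_s(y_{s-1})^{-1}$ gives $f_s(y_{s-1},x_{s-1})\doteq f_s(y,x)$. For $t>s$ there is also $\Lambda_s(y_s)$, which gives $f_s(y_s,x_{s-1})^{-1}\doteq f_s(x,y)^{-1}$. This proves \eqref{eq:LsLs}.

Finally, $S(\Lambda_s^*(x),\Lambda_t^*(y))=S(\Lambda_s^*(x),\Lambda_0(y))=\langle\Lambda_0(y)\Lambda_s^*(x)\rangle^{-1}$, which telescopes to $\phi(y,x)$.
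\end{proof}

In particular, $Y_0$ produces no poles when it stands on the right of a product, and $Y_N$ produces none when it stands on the left. With $\pi_0=1$ and $\pi_s=q_{a_1}\cdots q_{a_s}$, the orbifold currents are
\begin{equation}\label{eq:EForb}
\boxed{\;E(x)=\sum_{s=1}^N\Lambda_s(x),\qquad F(x)=\sum_{s=1}^N\pi_{s-1}^{-1}\Lambda_s^*(x).\;}
\end{equation}

\begin{proposition}\label{prop:orb}
Let $y=(\gamma',z)$ and $x=(\gamma,w)$. Up to terms without poles,
\begin{equation}
E(y)F(x)=\delta_{\gamma\gamma'}\left(\frac{Y_0(x)}{z-w}-\frac{q^{-m}Y_N(x)}{z-q^{-m}w}\right).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:LsL}, only the terms $\pi_{s-1}^{-1}\Lambda_s(y)\Lambda_s^*(x)$ have poles, and these are at $y=x_{s-1}$ and $y=x_s$. By \eqref{eq:fine}, we have $f_s(y,x_{s-1})=z-w/\pi_{s-1}$ if $y$ has the color of $x_{s-1}$, and $f_s(y,x_{s-1})=-q_{a_s}(z-w/\pi_s)$ if it has the color of $x_s$. By \eqref{eq:Y}, the two residues are $\pi_{s-1}^{-1}Y_{s-1}(x)$ and $-\pi_s^{-1}Y_s(x)$. The sum over $s$ telescopes, and $x_N=(\gamma,q^{-m}w)$ because $m\in L$.
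\end{proof}

For cyclic $\Gamma$ and the word $(3,\dots,3)$, these currents are essentially a tensor power of the representation in \cite{BJ}. The condition $m\in L$ removes the shift of colors which appears there.

\section{Fusing the currents along skew Young diagrams}\label{sec:fusion}

We now prove Theorem \ref{thm:main}. We redraw the tiling in section \ref{sec:skew} and define the fused currents in section \ref{sec:tab}. The relations are checked in sections \ref{sec:EF}--\ref{sec:Serre} and appendix \ref{app:K}.

\subsection{Skew tilings}\label{sec:skew}

Regard $u\in\Z^2$ as a unit box. The arrows $e_1,e_2,e_3$ are then horizontal, vertical and diagonal. A \emph{connected skew Young diagram} is a union of consecutive nonempty rows $\{(i,j):l_j\le i\le r_j\}$ with $l_{j+1}\le l_j\le r_{j+1}\le r_j$. If it contains both ends of a diagonal arrow, it contains the whole $2\times2$ square spanned by them.

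Take an $L$-periodic tiling of the plane by such diagrams, which we call \emph{tiles}. The dual of the triangular quiver is the honeycomb graph. Let $G'$ be its subgraph formed by the edges dual to arrows between different tiles. We identify an edge with its dual arrow, and a vertex with its dual triangle.

\begin{lemma}\label{lem:skew}
Let $G$ satisfy the corner condition. Then $L=H_1(\mathbb{T}^2,\Z)$ can be embedded in $\Z^2$, with \eqref{eq:fine}, so that there is an $L$-periodic tiling with the following properties.
\begin{enumerate}
\item The vertices of $G'$ are covered periodically by disjoint trees $\mathcal{T}_v$, one for each vertex $v$ of the lift of $G$ to the plane. Collapsing the trees gives this lift.
\item If $v$ is black, every white vertex of $\mathcal{T}_v$ is bivalent in $G'$ and has both of its edges in $\mathcal{T}_v$. The same holds with black and white exchanged.
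\item The tiles around each $v$ are distinct subsets of the plane.
\end{enumerate}
\end{lemma}

The proof is in appendix \ref{app:skew}. We fix such a tiling and identify its tiles with the vertices of $\widetilde Q$. The bivalent vertices in property 2 will be called \emph{massive}. The two edges at a massive vertex are opposite arrows between the same two tiles. Each edge of a tree meets exactly one massive vertex. The remaining edges of $G'$ meet none, and they are the arrows of $\widetilde Q$.

\subsection{Tableaux and fused currents}\label{sec:tab}

For a finite set $A$ of boxes and a labeling $T:A\to\{1,\dots,N\}$, put
\begin{equation}
\Lambda_{A,T}(z)=\no{\prod_{u\in A}\Lambda_{T(u)}(g^uz)},\qquad
Y_A^+(z)=\prod_{u\in A}Y_0(g^uz),\qquad Y_A^-(z)=\no{\prod_{u\in A}Y_N(g^uz)},
\end{equation}
and define $\Lambda^*_{A,T}(z)$ in the same way from $\Lambda^*$. Whatever the labels, the exchange factors of the pairs $\Lambda_A\Lambda_B$, $\Lambda_A\Lambda_B^*$ and $\Lambda_A^*\Lambda_B^*$ are $\Phi_{AB}$, $1$ and $\Phi_{AB}^{-1}$, where
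\begin{equation}
\Phi_{AB}(z,w)=\prod_{u\in A,\;u'\in B}\phi(g^uz,g^{u'}w)=\Phi_{BA}(w,z)^{-1}.
\end{equation}

An arrow $u\to u'=u+e_a$ between labeled boxes is called \emph{on} if
\begin{equation}\label{eq:on}
T(u')<T(u),\qquad\text{or}\qquad T(u')=T(u)=s\ \text{ and }\ a\neq a_s .
\end{equation}
Otherwise it is \emph{off}. \emph{Every triangle has an arrow which is off.} Indeed, if all three arrows were on, the three labels would be equal to some $s$. But a triangle has one arrow of each type, and the arrow of type $a_s$ would be off.

Let $A,B$ be disjoint. Write $|B\to A|$ for the number of arrows of the triangular quiver from $B$ to $A$. Write $\off(A,B)$ for the number of arrows between $A$ and $B$, in either direction, which are off. Since $u\mapsto g^u$ is injective, only pairs of boxes joined by an arrow contribute a zero or a pole at $z=w$. Reading the three cases of \eqref{eq:LL} for each such pair gives
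\begin{equation}\label{eq:order}
\begin{aligned}
\ord_{z=w}\langle\Lambda_{A,T}(z)\Lambda_{B,T}(w)\rangle&=\off(A,B)-|B\to A|,\\
\ord_{z=w}\Phi_{AB}(z,w)&=|A\to B|-|B\to A| .
\end{aligned}
\end{equation}
By \eqref{eq:LsLs}, the first formula also holds for $\langle\Lambda^*_{B,T}(w)\Lambda^*_{A,T}(z)\rangle$ if the inequality in \eqref{eq:on} is reversed. Every count below for $E$ therefore applies to $F$, with the order of the operators and the order of the labels both reversed.

We call $T$ a \emph{tableau} on a skew diagram if all horizontal and vertical arrows inside the diagram are on. This means that the labels weakly decrease to the right and upward, and that a label $s$ is not repeated in a row if $a_s=1$, nor in a column if $a_s=2$.

Choose a tile $A_i$ over each $i\in Q_0$. Together these tiles contain one box of each color. We build them from single boxes by merging two \emph{blocks} at a time: first the boxes of each row from left to right, then the rows from bottom to top. At each step a block $A$ is merged with a block $B$ lying to its right or above it.

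For some $k\geq1$ there are then $k$ horizontal or vertical arrows from $A$ to $B$, and $k-1$ diagonal arrows from $B$ to $A$. They alternate along the common boundary, and two consecutive ones form a triangle with a horizontal arrow inside $A$ or $B$. If $T$ is a tableau on $A$ and on $B$, one of any two consecutive arrows is thus off. Hence $\off(A,B)\geq k-1$. Equality holds exactly when only the diagonal arrows are off, that is, when $T$ is a tableau on $A\cup B$.

By \eqref{eq:order}, $\Phi_{BA}(w,z)$ has a simple pole at $w=z$. The contraction $\langle\Lambda_{B,T}(w)\Lambda_{A,T}(z)\rangle$ has a simple pole there if $T$ is a tableau on $A\cup B$, and is regular otherwise. Starting from $E_{\{u\}}(z)=E(g^uz)$ and $F_{\{u\}}(z)=F(g^uz)$, we can therefore define
\begin{equation}\label{eq:fuse}
\boxed{\;E_{A\cup B}(z)=\lim_{w\to z}(w-z)E_B(w)E_A(z),\quad F_{A\cup B}(z)=\lim_{w\to z}(w-z)F_A(z)F_B(w).\;}
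\end{equation}
The result is a sum over tableaux,
\begin{equation}
E_A(z)=\sum_{T}c_Tz^{n_T}\Lambda_{A,T}(z),
\end{equation}
where $c_Tz^{n_T}$ is the product of the residues of the contractions met in the merging steps. Likewise $F_A$ is a sum over tableaux with reversed inequalities. The next proposition shows in particular that these sums are not empty.

\subsection{EF relation}\label{sec:EF}

\begin{proposition}\label{prop:EF}
At every stage of the merging, $E_A(z)F_B(w)$ has no poles for different blocks $A,B$. The only poles of $E_A(z)F_A(w)$ are simple poles at $z=w$ and $z=q^{-m}w$. Their residues are $c_A^+w^{n_A}Y_A^+(w)$ and $c_A^-w^{n_A}Y_A^-(w)$, with nonzero constants $c_A^\pm$ and a common integer $n_A$.
\end{proposition}

\begin{proof}
For single boxes this is Proposition \ref{prop:orb}. Suppose that it holds before $A$ and $B$ are merged. By (R2), $E_{A\cup B}$ has no poles with the $F$ of any other block, and $F_{A\cup B}$ has none with its $E$. The product $E_{A\cup B}(z)F_{A\cup B}(w)$ is the restriction of
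\begin{equation}
\Psi=(z_2-z_1)(w_2-w_1)E_B(z_2)E_A(z_1)F_A(w_1)F_B(w_2)
\end{equation}
to $z_1=z_2=z$, $w_1=w_2=w$. By (R2), the only polar hyperplanes of $\Psi$ which meet this locus are $z_a=w_a$ and $z_a=q^{-m}w_a$ for $a=1,2$, and these poles are simple. So the restriction can have poles only at $z=w$ and $z=q^{-m}w$.

\emph{The pole at $z=w$.} The function $M=(z_1-w_1)(z_2-w_2)\Psi$ is regular near the point where all four variables equal $w$. Put
\[
R_A(z,w)=(z-w)E_A(z)F_A(w),\qquad \eta(z,w)=(z-w)\Phi_{BA}(z,w).
\]
Then $\eta(w,w)$ is a nonzero monomial. By \eqref{eq:Y}, $Y_A^+(z)$ has the same exchange factors as the pair $E_A(z)F_A(z)$. We take residues with (R2) and move the resulting $Y^+$ to the right. This gives
\begin{equation}
\begin{aligned}
M|_{z_1=w_1}&=(z_2-z_1)\;\eta(w_2,w_1)R_B(z_2,w_2)R_A(w_1,w_1),\\
M|_{z_2=w_2}&=(w_2-w_1)\;\eta(z_2,z_1)R_A(z_1,w_1)R_B(w_2,w_2).
\end{aligned}
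\end{equation}
In the second line, moving $F_B$ next to $E_B$ costs $\Phi_{BA}(w_2,w_1)$, and moving $Y_B^+$ back costs $\Phi_{BA}(z_2,z_1)/\Phi_{BA}(w_2,w_1)$.

In both lines, the expression after the first factor is regular at our point, with the value $\kappa=\eta(w,w)R_A(w,w)R_B(w,w)$. Hence $M$ vanishes at the point. Its linear part is determined by its restrictions to the two hyperplanes, so it is $\kappa\,(z_2-w_1)$. Setting $z_1=z_2=z$ and $w_1=w_2=w$, we get $M=\kappa(z-w)+O((z-w)^2)$. The pole is thus simple, with residue
\[
\kappa\doteq\eta(w,w)\,w^{n_A+n_B}\,Y^+_{A\cup B}(w).
\]

\emph{The pole at $z=q^{-m}w$.} Write $w'=q^{-m}w$, and put $M'=(z_1-w_1')(z_2-w_2')\Psi$ and $R'_A(z,w)=(z-w')E_A(z)F_A(w)$. The operator $Y_A^-(w)$ has the exchange factors of $E_A(w')F_A(w)$. Moving it to the left, we obtain
\begin{equation}
\begin{aligned}
M'|_{z_1=w_1'}&=(w_2-w_1)\;\eta(z_2,z_1)R'_A(w_1',w_1)R'_B(z_2,w_2),\\
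M'|_{z_2=w_2'}&=(z_2-z_1)\;\eta(w_2,w_1)R'_B(w_2',w_2)R'_A(z_1,w_1).
\end{aligned}
\end{equation}
Again the expressions after the first factors are regular. The two linear parts are multiples of $w_2'-w_1'$ and of $z_2-z_1$. They agree where the hyperplanes meet, so both coefficients equal $\kappa'=\eta(w,w)R'_B(w',w)R'_A(w',w)$. The linear part of $M'$ is therefore $\kappa'(w_2'-z_1)$. The pole is simple, with residue $-\kappa'\doteq\eta(w,w)w^{n_A+n_B}Y^-_{A\cup B}(w)$.
\end{proof}

\subsection{EE and FF relations}\label{sec:EE}

We first treat the collision of a block with itself, where individual terms can have poles.

\begin{lemma}\label{lem:diag}
For every block $A$, the products $E_A(z)E_A(w)$ and $F_A(z)F_A(w)$ are regular and vanish at $z=w$, and $\Phi_{AA}(z,z)=-1$.
\end{lemma}

\begin{proof}
For equal colors, \eqref{eq:fine} gives $\phi=-1$ and $f_s=z-w$. For a single box the products are therefore regular and antisymmetric, and the claim follows.

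For a merging step, consider $(z_2-z_1)(w_2-w_1)E_B(z_2)E_A(z_1)E_B(w_2)E_A(w_1)$ near a point where all variables coincide. The product $E_A(z_1)E_B(w_2)$ is regular at $z_1=w_2$, because the zero of $\Phi_{AB}$ cancels the pole of the opposite product. By (R2), the only possible pole is a simple one at $z_2=w_1$, and there are zeros at $z_1=w_1$ and $z_2=w_2$. The function is thus
\[
\frac{(z_1-w_1)(z_2-w_2)}{z_2-w_1}\times(\text{regular}),
\]
and its restriction $E_{A\cup B}(z)E_{A\cup B}(w)$ vanishes at $z=w$. The argument for $F$ is the same, with the operators in the opposite order. Finally,
\[
\Phi_{A\cup B,A\cup B}(z,w)=\Phi_{AA}(z,w)\,\Phi_{BB}(z,w)\,\frac{\Phi_{BA}(z,w)}{\Phi_{BA}(w,z)},
\]
and each of the three factors tends to $-1$ as $w\to z$.
\end{proof}

Now put $\rho_i=\rho(A_i)$ and
\begin{equation}
\widetilde E_i(z)=E_{A_i}(z/\rho_i),\qquad \widetilde F_i(z)=z^{1-n_{A_i}}F_{A_i}(Cz/\rho_i).
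\end{equation}
For $n\in L$ we have $\Lambda_{A+n,T}(z)=\Lambda_{A,T}(q^nz)$. The terms of $\widetilde E_i(z)$ can thus be written, up to monomials, as $\Lambda_{A,T}(z/\rho(A))$ with \emph{any} tile $A$ over $i$. A contraction between terms of $\widetilde E_i(z)$ and $\widetilde E_j(w)$ has zeros and poles only at points $z/w=\rho(A)/\rho(B)$, with $A$ over $i$ and $B$ over $j$. The same is true of $D_{ij}(z,w)$. By \eqref{eq:generic}, its order at such a point is the number of arrows from $B$ to $A$ in $\widetilde Q$.

Let $A\neq B$, and let $\mu(A,B)$ be the number of massive vertices between these tiles. Then $\widetilde Q$ has $|B\to A|-\mu(A,B)$ arrows from $B$ to $A$. By \eqref{eq:order}, $D_{ij}(z,w)$ times the contraction has order
\begin{equation}\label{eq:nu}
\nu(A,B)=\off(A,B)-\mu(A,B).
\end{equation}

Suppose that the tiles around a vertex of $G'$ carry tableaux. The diagonal arrow of its triangle is an edge of $G'$, since otherwise the whole triangle would lie in one tile. Any arrow of the triangle which is not an edge of $G'$ is therefore horizontal or vertical and inside a tile, so it is on. We conclude:
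\begin{equation}\label{eq:cover}
\text{every vertex of $G'$ meets an edge of $G'$ which is off.}
\end{equation}
Different massive vertices have no edge in common, so $\nu(A,B)\geq0$. The case $A=B$ is covered by Lemma \ref{lem:diag}. Hence $D_{ij}(z,w)\widetilde E_i(z)\widetilde E_j(w)$ has no poles. In the same way, $D_{ji}(w,z)\widetilde F_i(z)\widetilde F_j(w)$ has none.

In the second line of \eqref{eq:order}, the two arrows at a massive vertex cancel. So the exchange factor of $\widetilde E_i(z)$ and $\widetilde E_j(w)$ has the same zeros and poles as $(-1)^{|i||j|}\varphi^{j\Rightarrow i}(z,w)$. Both are products of powers of linear forms $z-\lambda w$, so their ratio is a constant. For $i=j$ the ratio is 1, because both equal $-1$ at $z=w$. The same holds for $\widetilde F$ with the inverse bond factor.

The remaining constants are removed by Klein factors. Let $\varepsilon_i,\varepsilon_i'$ be twisted unit shifts on the group algebra $\CC[\Z^{2|Q_0|}]$. Any two different ones can be made to commute up to any prescribed nonzero constant. We define
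\begin{equation}\label{eq:final}
\boxed{\;E_i(z)=\varepsilon_i\otimes\widetilde E_i(z),\qquad F_i(z)=\varepsilon_i'\otimes\widetilde F_i(z),\;}
\end{equation}
and choose the constants so that the exchange factors of $E_iE_j$, $E_iF_j$ and $F_iF_j$ are
\begin{equation}\label{eq:exch}
(-1)^{|i||j|}\varphi^{j\Rightarrow i}(z,w),\qquad(-1)^{|i||j|},\qquad(-1)^{|i||j|}\varphi^{j\Rightarrow i}(z,w)^{-1}.
\end{equation}
The conditions for $(i,j)$ and $(j,i)$ are compatible because $\varphi^{j\Rightarrow i}(z,w)\varphi^{i\Rightarrow j}(w,z)=1$. The EE and FF relations now follow from (R1).

By Proposition \ref{prop:EF}, $E_i(z)F_j(w)$ has poles only for $i=j$, at $z=Cw$ and $z=q^{-m}Cw=w/C$. So (R1) also gives the EF relation, with
\begin{equation}\label{eq:K}
K_i^+(z)\doteq\varepsilon_i\varepsilon_i'\otimes Y^+_{A_i}(z/\rho_i),\qquad
K_i^-(z)\doteq\varepsilon_i\varepsilon_i'\otimes Y^-_{A_i}(Cz/\rho_i).
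\end{equation}

\subsection{Serre relations}\label{sec:Serre}

We show that \eqref{eq:Serre} holds term by term. Lift the loop to $\widetilde Q$. It passes through distinct tiles $B_1,\dots,B_k$ around a vertex $v$, which we take to be black; the white case is identical. The specialization in \eqref{eq:Serre} is $z_a=\rho(B_a)z$.

A term of the product is a choice of tableaux on $B_1,\dots,B_k$. Its coefficient is a product over pairs $a<b$ of $D_{i_ai_b}(z_a,z_b)$ times a contraction. By \eqref{eq:nu}, each of these factors is regular at the specialization, with order $\nu(B_a,B_b)\geq0$. It is enough to show that one of the orders is positive.

Suppose that they all vanish. Then each massive vertex between these tiles has exactly one edge which is off, and no other edge between these tiles is off. Let $\mathcal{T}_v$ have $\mu$ white vertices. It then has $2\mu$ edges and, being a tree, $\mu+1$ black vertices. Every edge of $G'$ at these black vertices separates two of the $B_a$. Such an edge either belongs to $\mathcal{T}_v$ or meets no massive vertex. So exactly $\mu$ of these edges are off.

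By \eqref{eq:cover}, however, each of the $\mu+1$ black vertices meets an edge which is off, and no edge joins two black vertices. This is a contradiction. The Serre relation for $E$ follows, and the reversed count gives the one for $F$.

Together with appendix \ref{app:K}, this proves Theorem \ref{thm:main}. \qed

\section{Examples: $D(2,1;\alpha)$, local $\mathbb{P}^2$ and local $\mathbb{P}^1\times\mathbb{P}^1$}\label{sec:ex}

\paragraph{Quantum toroidal $D(2,1;\alpha)$.}
The algebra of $\CC^3/(\Z_2\times\Z_2)$ is the example proposed in \cite{NW}. Here $L=2\Z^2$ and the tiles are single boxes. The word $(1,1)$ gives $C=\pm q_1$ on eight bosons:
\begin{equation}
\begin{aligned}
E(x)&=\Lambda_1(x)+\Lambda_2(x),\\
F(x)&=\no{\Lambda_0(x)\Lambda_1(x)^{-1}\big(1+q_1^{-1}\Lambda_1(g_1^{-1}x)\Lambda_2(g_1^{-1}x)^{-1}\big)} .
\end{aligned}
\end{equation}
The words $(2,2)$ and $(3,3)$ give $C=\pm q_2$ and $C=\pm q_3$. These three levels correspond to the squares of the three coordinates of $\CC^3$.

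\paragraph{Local $\mathbb{P}^2$.}
Take single boxes and $L=\{(u_1,u_2):u_1+u_2\in3\Z\}$. The quiver has three vertices joined cyclically by triple arrows. Every word of length three which is not a permutation of $(1,2,3)$ gives a representation on nine bosons, with $C^2=q_{a_1}q_{a_2}q_{a_3}$. Each $E_i$ and $F_i$ has three terms.

\paragraph{Local $\mathbb{P}^1\times\mathbb{P}^1$.}
This threefold does not come from an orbifold of $\CC^3$, so fusion is needed. Tile the plane by the translates under $2\Z^2$ of
\[
A=\{(0,0)\},\qquad B=\{(1,0),(0,1),(1,1)\}.
\]
After the massive pairs are removed, there remain arrows from $A$ to $B$ and $B-(2,2)$, arrows to $A$ from $B-(2,0)$ and $B-(0,2)$, and their translates. For $L=2\Z^2$ this is the conifold. For $L=\Z(2,2)+\Z(2,-2)$ it is the cyclic quiver with four vertices and double arrows, which describes local $\mathbb{P}^1\times\mathbb{P}^1$.

In the second case, the word $(3,3)$ gives $C=\pm q_3$ on sixteen bosons. The five tableaux on $B$ have equal coefficients, so
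\begin{equation}
E_A(z)=\Lambda_1(z)+\Lambda_2(z),\qquad
E_B(z)\doteq\sum_{\substack{r,s,t\in\{1,2\}\\ r\le s,\ r\le t}}\no{\Lambda_s(g_1z)\Lambda_t(g_2z)\Lambda_r(g_1g_2z)} .
\end{equation}
The currents of the other two vertices are obtained by translating the boxes by $(2,0)$.

\section{Summary and Discussions}\label{sec:sum}

We constructed horizontal representations of QQTA for all consistent brane tilings with generic parameters, at every level $C^2=q^m$ with $m\neq0$. They obey the Serre relations, and compact 4-cycles need no separate treatment. This confirms that the central element can enter the defining relations in the way proposed in \cite{NW,GLY}. We close with some questions that the construction leaves open.

\begin{itemize}
\item Minimal realizations: The number $N|\Gamma|$ of bosons depends on the skew tiling and on the word. We do not claim that the Fock space is irreducible. It would be useful to find its smallest subquotients and the screening currents which define them.
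\item Deformed W-algebras: Our levels are those of principal toric divisors. We have not identified the image of QQTA with a deformation of the vertex algebra which \cite{PR} attaches to such a divisor.
\item Other levels: We do not know whether a realization by finitely many vertex operators can satisfy the Serre relations when $C^2$ is not of the form $q^m$.
\end{itemize}

\appendix

\section{From brane tiling to skew Young diagrams}\label{app:skew}

We prove Lemma \ref{lem:skew}. Embedding periodic bipartite graphs in the honeycomb is a known device in the theory of dimers \cite{KO}, and the orientation below is a perfect orientation in the sense of \cite{Postnikov}. The corner condition lets us make the embedding monotone.

\paragraph{Height function.}
Direct the edges of $P$ from black to white, and all other edges from white to black. A black vertex then has exactly one outgoing edge, and a white vertex exactly one incoming edge. A simple directed cycle alternates between $P$ and its complement. It therefore equals $P'-P$ for some perfect matching $P'\neq P$, and $\theta$ is positive on it. Directed cycles exist, since every vertex has an outgoing edge. So $\theta\neq0$, and we may take $\theta$ primitive.

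Represent $\theta$ by real weights on the directed edges. Subtract a small $\epsilon>0$ from each weight, so that all simple directed cycles keep a positive total weight. Let $b(v)$ be the least total weight of a directed path ending at $v$. Then $\theta(e)+b(v)-b(v')\geq\epsilon$ for every edge $e:v\to v'$. Integrating this cochain on the plane gives a function $h$ on the vertices which increases along every edge and satisfies $h(v+n)=h(v)+\theta(n)$ for $n\in L$.

\paragraph{Faces.}
At a vertex of valence $d$, exactly $d-2$ corners lie between two incoming or two outgoing edges. The total number of such corners is $2|Q_1|-2|Q_2|=2|Q_0|$. Each face has at least two of them, at the minimum and the maximum of $h$. So each face has exactly two, and it is bounded by two directed paths from its minimum to its maximum.

Extend $h$ over each face by identifying the face with a convex polygon on which $h$ is the first coordinate. At each vertex the incoming edges are consecutive, and so are the outgoing ones. Hence $h:\mathbb{T}^2\to\mathbb{R}/\Z$ is a piecewise linear map without critical points, and thus a fibre bundle. Its fibre is one circle because $\theta$ is primitive, and the bundle is trivial because $\mathbb{T}^2$ is orientable. We can therefore choose oriented piecewise linear coordinates $(h,y)\in\mathbb{R}^2/\Z^2$.

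In the plane, an open face meets each intermediate line of constant $h$ in a nonempty interval, whose ends lie on the two boundary paths. These paths thus meet only at their endpoints. In particular the faces around a vertex are distinct, which is property 3.

\paragraph{Staircases.}
Each edge is the graph of a piecewise linear function of $h$. Apply the map $(h,y)\mapsto(h+\epsilon y,-h+\epsilon y)$ with a small rational $\epsilon>0$. All edges now move strictly to the right and downward, and the period lattice is rational.

Near each black vertex, join the incoming edges two at a time, so that the vertex becomes a small tree of trivalent merging points. Similarly, turn each white vertex into a tree of trivalent splitting points. A bivalent vertex is kept as a marked point. Move all these points slightly to rational positions.

Replace each edge, periodically, by a fine staircase of steps to the right and downward with rational corners. Where two edges leave or enter the same point, keep the upper staircase on or above the upper edge near that point, and the lower one on or below the lower edge. Away from the endpoints the edges are a positive distance apart, so no new intersections arise.

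Rescale so that all corners are lattice points, $L\subset\Z^2$, and \eqref{eq:fine} holds. Each face now lies between two staircases which meet only at their ends. It is therefore a connected skew Young diagram.

\paragraph{The graph $G'$.}
Each lattice point $p$, where four boxes meet, gives two vertices of the honeycomb. The clockwise triangle $p^-$ is black. Its horizontal and vertical arrows cross the unit segments above $p$ and to the left of $p$. The counterclockwise triangle $p^+$ is white, and its horizontal and vertical arrows cross the other two segments at $p$. The two triangles share the diagonal arrow. Hence $G'$ is obtained from our drawing by splitting each lattice point $p$ on it into an edge $p^-p^+$, with the incoming segments attached to $p^-$ and the outgoing ones to $p^+$.

Represent the merging points, or the marked point, of a black vertex $v$ by the corresponding $p^-$. For a white vertex use $p^+$. All other vertices of $G'$ are bivalent. Let $\mathcal{T}_v$ consist of the representatives of $v$ and the paths joining them in its small tree. If $v$ is black, add also the paths which represent the edges of $G$ at $v$, each without its final edge and its white endpoint. These trees are disjoint, cover the vertices of $G'$, and have properties 1 and 2. \qed

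\section{KK, KE and KF relations}\label{app:K}

By Lemma \ref{lem:contr}, $Y_A^+$ contains no creation operators, and the annihilation part of $Y_A^-$ is a diagonal operator independent of $z$. So the currents \eqref{eq:K} have the form \eqref{eq:Kmodes}. For the same reason, their exchange relations hold as formal series, expanded for large argument of $K^+$ and small argument of $K^-$.

By \eqref{eq:Y}, we have $Y_0(x)=\no{\Lambda_1(x)\Lambda_1^*(x)}$ and $Y_N(x)=\no{\Lambda_N(x_N)\Lambda_N^*(x)}$. Hence $K_i^+(z)$ has the exchange factors of the pair $E_i(z)F_i(z/C)$, and $K_i^-(z)$ those of $E_i(z/C)F_i(z)$. Write $\varphi=\varphi^{j\Rightarrow i}$. Multiplying the factors \eqref{eq:exch} and using the homogeneity of $\varphi$, we obtain
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
S & E_j(w) & F_j(w) & K_j^+(w) & K_j^-(w)\\ \hline
K_i^+(z) & \varphi(z,w) & \varphi(z/C,w)^{-1} & C^{\chi_{ij}} & \varphi(Cz,w)/\varphi(z,Cw)\\
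K_i^-(z) & \varphi(z/C,w) & \varphi(z,w)^{-1} & \varphi(z,Cw)/\varphi(Cz,w) & C^{-\chi_{ij}}
\end{array}
\end{equation}
These are the first four relations of \eqref{eq:rel}. That they follow from the last three was observed in \cite{GLY}.

It remains to impose $d_i=0$ and $K_i^+K_i^-=1$ when the quiver is symmetric. In that case $\varphi$ has degree zero, so the $d_i$ commute with all the currents. Their common kernel is thus a subrepresentation. It is a sum of sectors of fixed lattice charge, and it contains the sector of charge zero.

The values of $\varphi$ at $z=\infty$ and $z=0$ are inverse to each other, so the operators $Z_i=K_i^+K_i^-$ are central. They shift the lattice of the Klein factors by linearly independent vectors. The kernel is therefore a free module over $\CC[Z_i^{\pm1}]_{i\in Q_0}$, and its quotient by the $Z_i-1$ is nonzero. Both steps affect only the lattice part of the Fock space, and they give the normalization of \cite{NW}.

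\begin{thebibliography}{99}
\bibitem{AGT} L.~F. Alday, D.~Gaiotto and Y.~Tachikawa, \emph{Liouville correlation functions from four-dimensional gauge theories}, arXiv:0906.3219.
\bibitem{AFS} H.~Awata, B.~Feigin and J.~Shiraishi, \emph{Quantum algebraic approach to refined topological vertex}, arXiv:1112.6074.
\bibitem{FHHSY} B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi and S.~Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, arXiv:0904.2291.
\bibitem{BFM} M.~Bershtein, B.~Feigin and G.~Merzon, \emph{Plane partitions with a ``pit'': generating functions and representation theory}, arXiv:1512.08779.
\bibitem{LY} W.~Li and M.~Yamazaki, \emph{Quiver Yangian from crystal melting}, arXiv:2003.08909.
\bibitem{NW} G.~Noshita and A.~Watanabe, \emph{A note on quiver quantum toroidal algebra}, arXiv:2108.07104.
\bibitem{GLY} D.~Galakhov, W.~Li and M.~Yamazaki, \emph{Toroidal and elliptic quiver BPS algebras and beyond}, arXiv:2108.10286.
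\bibitem{Negut} A.~Negu\c{t}, \emph{Reduced quiver quantum toroidal algebras}, arXiv:2301.00703.
\bibitem{Saito} Y.~Saito, \emph{Quantum toroidal algebras and their vertex representations}, arXiv:q-alg/9611030.
\bibitem{FJM} B.~Feigin, M.~Jimbo and E.~Mukhin, \emph{Evaluation modules for quantum toroidal $\mathfrak{gl}_n$ algebras}, arXiv:1709.01592.
\bibitem{BM} L.~Bezerra and E.~Mukhin, \emph{Quantum toroidal algebra associated with $\mathfrak{gl}_{m|n}$}, arXiv:1904.07297.
\bibitem{BJ} J.-E. Bourgine and S.~Jeong, \emph{New quantum toroidal algebras from 5D $\mathcal{N}=1$ instantons on orbifolds}, arXiv:1906.01625.
\bibitem{Bao} J.~Bao, \emph{A survey of toric quivers and BPS algebras}, arXiv:2301.00663.
\bibitem{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin, \emph{Branching rules for quantum toroidal $\mathfrak{gl}_n$}, arXiv:1309.2147.
\bibitem{FHH} B.~Feng, A.~Hanany and Y.-H. He, \emph{D-brane gauge theories from toric singularities and toric duality}, arXiv:hep-th/0003085.
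\bibitem{LR} Y.~Li and J.~Ren, \emph{Critical cohomological Hall algebra and edge contraction}, arXiv:2401.04839.
\bibitem{Gulotta} D.~R. Gulotta, \emph{Properly ordered dimers, $R$-charges, and an efficient inverse algorithm}, arXiv:0807.3012.
\bibitem{Broomhead} N.~Broomhead, \emph{Dimer models and Calabi-Yau algebras}, arXiv:0901.4662.
\bibitem{IU} A.~Ishii and K.~Ueda, \emph{Dimer models and the special McKay correspondence}, arXiv:0905.0059.
\bibitem{PR} T.~Proch\'azka and M.~Rap\v{c}\'ak, \emph{Webs of W-algebras}, arXiv:1711.06888.
\bibitem{KO} R.~Kenyon and A.~Okounkov, \emph{Planar dimers and Harnack curves}, arXiv:math/0311062.
\bibitem{Postnikov} A.~Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.
\end{thebibliography}

\end{document}
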